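\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\begin{document}

\title{A short proof of the inverse function theorem for non-smooth maps
that lose derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper gives a short proof of the ``hard'' inverse function theorem of
Ekeland and S\'er\'e \cite[Theorem 5]{ES1}. In the tradition of Nash
\cite{Nash} and Moser \cite{Moser}, surveyed in \cite{Hamilton}, a loss of
derivatives is compensated by the quadratic smallness of the error in
Newton's method, which calls for a second derivative. The theorem of
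\cite{ES1} applies to maps which are merely continuous and
G\^ateaux-differentiable.

The statement needs one correction. The range of regularities announced in
\cite{ES1} for the solution goes beyond what is derived there, and in part of
that range the statement is false, even for linear maps. We prove the theorem
in every case where it is true, and we give a counterexample in all the other
cases. Our range contains, strictly, the one reached by the argument of
\cite{ES1}.

As in \cite{ES1}, each step of the construction rests on the ``soft'' theorem
of Ekeland \cite[Theorem 2]{E2}. A form with a crude constant will do. Its
proof takes a few lines, and we include it.

\begin{theorem}\label{soft}
Let $f$ be a continuous and G\^ateaux-differentiable map from the ball
$\{\|u\|<R\}$ of a Banach space into a normed space, with $f(0)=0$. Suppose
that at each point $u$ of the ball, $Df(u)$ has a right-inverse of norm at
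most $m$, where $m>0$. If $2m\|k\|'<R$, the equation $f(u)=k$ has a solution
with $\|u\|\le 2m\|k\|'$.
\end{theorem}

In \cite{ES1}, the truncation error made at one step is removed at the next
one, and each removal multiplies the high norms by a power of the truncation
level. This leads to levels which grow doubly exponentially, an auxiliary
growth exponent, a large initial level, a separate first step, and two schemes
according to the values of the parameters. None of these is needed here. At
step $n$ we correct only the frequencies of the residual below $2^n$, but we
truncate at the much higher level $2^{\kappa n}$. The truncation error is then
summably small in the very norm in which the right-hand side is given. So it
can be left alone, as a small addition to the right-hand side, until $2^n$
catches up with it.

The ingredients have a history. Returning past errors to the right-hand side
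is a device of Nash and H\"ormander \cite{Nash,Hormander}, used with dyadic
cut-offs by Baldi and Haus \cite{BH}, in each case with quadratic estimates.
The assumptions on truncated linearizations go back to Berti, Bolle and
Procesi \cite{BBP}. The use of Theorem \ref{soft} in a weighted sum of two
norms is taken from \cite{ES1}. The closest later work is \cite{ES2}, adapted
in \cite{ES3} to obtain a continuous right-inverse. It also treats singular
perturbations and other invertibility assumptions, which we do not consider.
It keeps the doubly exponential levels and assumes the available regularity to
be large enough. Two different cut-offs appear there too, in order to make the
truncated derivative surjective. Ivanov and Zlateva \cite{IZ1,IZ2} have given
direct proofs for the case, first treated in \cite{E2}, where the estimates do
not depend on the base point.

Section \ref{setting} states the main result, Theorem \ref{main}, and reduces
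it to the existence of an approximating sequence. That sequence is built in
Section \ref{construction}, which completes the proof. Section \ref{example}
contains the counterexample, and is not used in the proof of
Theorem \ref{main}.

\section{The setting}\label{setting}

The assumptions on the spaces and on the map are those of \cite{ES1}.

\subsection{The spaces}

A \emph{regular scale} is a family of Banach spaces
$(X_s,\|\cdot\|_s)_{s\ge0}$, decreasing with $s$ while the norms increase,
together with linear projectors $\Pi_N$ on $X_0$, $N=0,1,2,\dots$, with
$\Pi_0=0$. Their ranges $E_N$ increase with $N$, and $\bigcup_N E_N$ is a
dense subspace of every $X_s$. For each finite $A$ there is a constant $C_1$
such that, whenever $N\ge1$, $s,d\ge0$ and $s+d\le A$,
\begin{align}
\|\Pi_Nu\|_{s+d}&\le C_1N^{d}\|u\|_s,\label{loss}\\
\|(1-\Pi_N)u\|_{s}&\le C_1N^{-d}\|u\|_{s+d}.\label{gain}
\end{align}
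We fix two regular scales, $(X_s)$ and $(Y_s)$. Primes distinguish the norms,
projectors and ranges of the second one. We write $B_0(R)$ for the ball
$\{\|x\|_0<R\}$ of $X_0$.

\subsection{The map}

Let $R>0$, $\mu>0$ and $0<S\le\infty$.

\begin{definition}
A map $F:B_0(R)\to Y_0$ is \emph{roughly tame}, with loss of regularity $\mu$,
if for every $A<S$ there is a constant $K_0$ such that the following hold for
$0\le s\le A$.
\begin{description}
\item[(a)] $F$ maps $B_0(R)\cap X_s$ into $Y_s$, and this restriction is
continuous and G\^ateaux-differentiable.
\item[(b)] For $x\in B_0(R)\cap X_s$ and $h\in X_s$,
\begin{equation}\label{tame}
\|DF(x)h\|'_s\le K_0\left(\|h\|_s+\|x\|_s\|h\|_0\right).
\end{equation}
\item[(c)] For $x\in B_0(R)\cap E_N$, the map $\Pi'_NDF(x):E_N\to E'_N$ has a
right-inverse $T_N(x)$, independent of $s$ and $A$, and for $k\in E'_N$,
\begin{equation}\label{tameinv}
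\|T_N(x)k\|_s\le K_0N^\mu\left(\|k\|'_s+\|x\|_s\|k\|'_0\right).
\end{equation}
\end{description}
\end{definition}

\subsection{The main result}

The regularity $\delta$ of the right-hand side and the regularity
$\alpha\ge0$ of the solution will be related as follows.

\begin{condition}\label{cond}
For some $\kappa\in(1,2]$,
\[
\delta-\alpha>\kappa\mu\qquad\text{and}\qquad
S-\alpha>\frac{\kappa^2}{\kappa-1}\,\mu .
\]
\end{condition}

\begin{theorem}\label{main}
Let $F$ be roughly tame with loss of regularity $\mu$, with $F(0)=0$, and let
Condition \ref{cond} hold. There are constants $\rho>0$ and $C>0$ such that to
each $y\in Y_\delta$ with $\|y\|'_\delta\le\rho$ corresponds a point
$x\in X_\alpha\cap B_0(R)$ satisfying
\[
F(x)=y,\qquad \|x\|_0\le1,\qquad \|x\|_\alpha\le C\|y\|'_\delta .
\]
\end{theorem}

The condition is also necessary, in the following sense.

\begin{proposition}\label{sharp}
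Suppose $4\mu<S-\alpha<\infty$ and Condition \ref{cond} fails. Then there are
two regular scales and a linear map between them, roughly tame with loss of
regularity $\mu$, for which the conclusion of Theorem \ref{main} is false.
\end{proposition}

Let us compare this with \cite{ES1}. Define a decreasing function $\varphi$ on
$(4,\infty]$ by
\[
\varphi\Big(\frac{\kappa^2}{\kappa-1}\Big)=\min\{\kappa^2,\kappa+1\}
\quad\text{for }1<\kappa<2,\qquad \varphi(\infty)=1,
\]
and read $\varphi^{-1}(t)$ as $4$ for $t\ge3$, as in \cite[Corollary 8]{ES1}.
The conclusion of Theorem \ref{main} is stated in \cite{ES1} under the
assumptions
\begin{equation}\label{printed}
\frac\delta\mu>\varphi\Big(\frac S\mu\Big),\qquad
0<\frac\alpha\mu<\min\Big\{\frac\delta\mu-\varphi\Big(\frac S\mu\Big),\
\frac S\mu-\varphi^{-1}\Big(\frac\delta\mu\Big)\Big\}.
\end{equation}
The first inequality implies Condition \ref{cond} for all small $\alpha>0$.
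Hence Theorem \ref{main} solves $F(x)=y$ for all the values of $\mu,\delta,S$
allowed in \cite{ES1}. As for the regularity of $x$, the argument of
\cite[Section 2.5]{ES1} arrives at
\[
\alpha<\min\Big\{\frac\delta\kappa-\kappa\mu,\
S-\frac{\kappa^2\mu}{\kappa-1}\Big\}
\quad\text{or}\quad
\alpha<\min\Big\{\delta-(\kappa+1)\mu,\ S-\frac{\kappa^2\mu}{\kappa-1}\Big\},
\]
depending on $\kappa$, and either bound implies Condition \ref{cond}. In these
bounds a single $\kappa$ must serve for both entries of the minimum, whereas
in (\ref{printed}) each entry has its own.

\begin{corollary}
Assume (\ref{printed}). The conclusion of \cite[Theorem 5]{ES1} holds for all
roughly tame maps with $F(0)=0$ if and only if Condition \ref{cond} holds.
\end{corollary}

\begin{proof}
If $S=\infty$, then (\ref{printed}) gives $\delta-\alpha>\mu$, and Condition
\ref{cond} holds with $\kappa$ close to $1$. If $S<\infty$, it gives
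$S-\alpha>4\mu$. Now apply Theorem \ref{main} and Proposition \ref{sharp}.
\end{proof}

The exceptional case does occur. Take $\mu=1$ and
$(S,\delta,\alpha)=(7.2,\,4.5,\,3)$. Since $\varphi(7.2)=1.44$, assumption
(\ref{printed}) holds. But $\kappa<\delta-\alpha=1.5$ forces
$\kappa^2/(\kappa-1)>4.5>S-\alpha$. The triple $(5.14,\,2.98,\,1.13)$ is
another example, and it does not involve the convention on $\varphi^{-1}$.

\subsection{The approximating sequence}\label{sequence}

We now begin the proof of Theorem \ref{main}. Restricting $F$, we may assume
$R\le1$. Lowering $\delta$ only strengthens the conclusion, so by Condition
\ref{cond} we may assume that
$\alpha+\kappa\mu<\delta<S-\kappa\mu/(\kappa-1)$. We can then fix $\sigma<S$
with
\begin{equation}\label{eta}
\eta:=(\kappa-1)(\sigma-\delta)-\kappa\mu>0 .
\end{equation}
Let $C_1\ge1$ and $K_0\ge1$ be constants for which
(\ref{loss})--(\ref{tameinv}) hold with $A=\sigma$, the first for both scales.
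Set
\[
M_n=2^n,\qquad N_n=\lceil M_n^\kappa\rceil,\qquad
|u|_M=\|u\|_0+M^{-\sigma}\|u\|_\sigma ,
\]
and define $|\cdot|'_M$ on $Y_\sigma$ in the same way. These norms decrease as
$M$ increases.

\begin{theorem}\label{iteration}
There are $\rho>0$ and $c>0$ such that, if $\|y\|'_\delta\le\rho$, one can
find points $x_n\in E_{N_n}$, with $x_0=0$ and $\|x_n\|_0\le R/2$, satisfying
for all $n\ge1$
\begin{equation}\label{goal}
|x_n-x_{n-1}|_{M_n}\le cM_n^{\kappa\mu-\delta}\|y\|'_\delta,\qquad
\|y-F(x_n)\|'_0\le cM_n^{-\delta}\|y\|'_\delta .
\end{equation}
\end{theorem}

Theorem \ref{main} follows at once. Splitting $u$ into $\Pi_Mu$ and
$(1-\Pi_M)u$, we get $\|u\|_\alpha\le C_1M^\alpha|u|_M$ from (\ref{loss}) and
(\ref{gain}). Therefore
\[
\sum_{n\ge1}\|x_n-x_{n-1}\|_\alpha\le C\|y\|'_\delta,\qquad
C:=C_1c\sum_{n\ge1}M_n^{\alpha+\kappa\mu-\delta}<\infty .
\]
So $x_n$ converges in $X_\alpha$ to a point $x$ with
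$\|x\|_\alpha\le C\|y\|'_\delta$ and $\|x\|_0\le R/2$. Since $F$ is continuous
from $B_0(R)$ to $Y_0$, the second estimate in (\ref{goal}) gives $F(x)=y$.

\section{Proof of Theorem \ref{iteration}}\label{construction}

\subsection{One step}

Put $K=2^{3+\mu}K_0C_1$.

\begin{lemma}\label{step}
Let $M=M_n$ and $N=N_n$. Suppose $x\in E_N$ and $r\in Y_0$ satisfy
\begin{equation}\label{room}
|x|_M+KM^{\kappa\mu}\|r\|'_0<R .
\end{equation}
Then there are $u\in E_N$ and $e\in Y_\sigma$ such that
\begin{gather}
F(x+u)-F(x)=\Pi'_Mr+e,\qquad \Pi'_Ne=0,\label{stepeq}\\
|u|_M\le KM^{\kappa\mu}\|r\|'_0,\qquad
\|e\|'_\delta\le K^2M^{\delta-\eta}\|r\|'_0 .\label{stepest}
\end{gather}
\end{lemma}

\begin{proof}
In each of (\ref{tame}) and (\ref{tameinv}), add the inequality for $s=0$ to
$M^{-\sigma}$ times the inequality for $s=\sigma$. For $z\in E_N$ with
$|z|_M<R\le1$, we obtain
\begin{equation}\label{uniform}
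|DF(z)h|'_M\le2K_0|h|_M,\qquad |T_N(z)k|_M\le2K_0N^\mu|k|'_M .
\end{equation}
The space $E_N$ is closed in $X_\sigma$, hence complete for $|\cdot|_M$. Apply
Theorem \ref{soft} to the map
\[
f(u)=\Pi'_N\big(F(x+u)-F(x)\big)\in E'_N
\]
on the ball $|u|_M<R-|x|_M$ of $E_N$, with $m=2K_0N^\mu$ and
$k=\Pi'_Mr\in E'_N$. We have $|k|'_M\le2C_1\|r\|'_0$ by (\ref{loss}), and
$N\le2M^\kappa$, so $2m|k|'_M\le KM^{\kappa\mu}\|r\|'_0$. By (\ref{room}) the
theorem applies, and gives a solution $u$ of $f(u)=k$ with the required bound.

Now (\ref{stepeq}) holds with $e=(1-\Pi'_N)(F(x+u)-F(x))$. By (\ref{uniform})
and the mean value inequality, $|F(x+u)-F(x)|'_M\le2K_0|u|_M$. Using
(\ref{gain}) and $N\ge M^\kappa$, we find
\[
\|e\|'_\delta\le C_1N^{\delta-\sigma}\cdot2K_0M^\sigma|u|_M
\le K^2M^{\kappa(\delta-\sigma)+\sigma+\kappa\mu}\|r\|'_0 ,
\]
and the last exponent is $\delta-\eta$ by (\ref{eta}).
\end{proof}

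\subsection{Induction}

Define
\[
C_2=2^\delta C_1,\qquad P=\prod_{i\ge1}\big(1+K^2C_2M_i^{-\eta}\big)<\infty,
\qquad c=KC_2P,
\]
and choose $\rho>0$ with $c\rho\sum_{i\ge1}M_i^{\kappa\mu-\delta}\le R/2$. Let
$\|y\|'_\delta\le\rho$.

Start from $x_0=0$, and write $r_i=y-F(x_i)$. Step $i$ consists in applying
Lemma \ref{step}, with $M=M_i$ and $N=N_i$, to $x_{i-1}$ and $r_{i-1}$. It
produces $u_i$ and $e_i$, and we set $x_i=x_{i-1}+u_i$. Suppose that steps
$1,\dots,n$ have been carried out, for some $n\ge0$. We keep track of the
single quantity
\[
b_i=\|y\|'_\delta+\|e_1\|'_\delta+\dots+\|e_i\|'_\delta,\qquad 0\le i\le n .
\]

Let $1\le i\le n$. By (\ref{stepeq}), $r_i=(1-\Pi'_{M_i})r_{i-1}-e_i$. Summing
(\ref{stepeq}) over the earlier steps shows that $r_{i-1}$ differs from
$y-e_1-\dots-e_{i-1}$ by an element of $E'_{M_i}$, and $1-\Pi'_{M_i}$ vanishes
on that space. Hence
\[
r_i=(1-\Pi'_{M_i})(y-e_1-\dots-e_{i-1})-(1-\Pi'_{N_i})e_i .
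\]
Since $N_i\ge M_i$, inequality (\ref{gain}) gives
\begin{equation}\label{residual}
\|r_i\|'_0\le C_1M_i^{-\delta}b_i=C_2M_{i+1}^{-\delta}b_i ,
\end{equation}
which is also true for $i=0$, because $r_0=y$. Inserting (\ref{residual}) into
the second estimate of (\ref{stepest}), we get
\[
b_i\le\big(1+K^2C_2M_i^{-\eta}\big)\,b_{i-1}\quad(1\le i\le n),
\qquad\text{so that}\qquad b_n\le P\|y\|'_\delta .
\]
Thus (\ref{residual}) yields
\begin{equation}\label{final}
KM_i^{\kappa\mu}\|r_{i-1}\|'_0\le cM_i^{\kappa\mu-\delta}\|y\|'_\delta
\qquad\text{for }1\le i\le n+1 .
\end{equation}
As $|u_i|_{M_{n+1}}\le|u_i|_{M_i}$ for $i\le n$, the first estimate of
(\ref{stepest}) and the choice of $\rho$ give
\[
|x_n|_{M_{n+1}}+KM_{n+1}^{\kappa\mu}\|r_n\|'_0
\le\sum_{i=1}^{n+1}cM_i^{\kappa\mu-\delta}\|y\|'_\delta\le R/2 .
\]
This shows that $\|x_n\|_0\le R/2$ and that (\ref{room}) holds for step $n+1$.
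So the construction never stops. The two estimates in (\ref{goal}) follow from
(\ref{stepest}), (\ref{final}) and (\ref{residual}), and Theorem
\ref{iteration} is proved.

\subsection{Proof of Theorem \ref{soft}}

We follow \cite{E2}, and use Ekeland's variational principle
\cite[Theorem 1.1]{E1}: if $g\ge0$ is a continuous function on a complete
metric space and $v_0$ is a point of that space, there is a point $u$ such
that $d(u,v_0)\le g(v_0)$ and $g(u)\le g(v)+d(u,v)$ for every $v$.

Apply it to $g(v)=2m\|f(v)-k\|'$ and $v_0=0$, on a closed ball centered at $0$
whose radius lies strictly between $g(0)$ and $R$. The point $u$ satisfies
$\|u\|\le g(0)=2m\|k\|'$, so it is interior. Choose $h$ with $Df(u)h=k-f(u)$
and $\|h\|\le g(u)/2$. As $t\downarrow0$,
\[
g(u)\le g(u+th)+t\|h\|\le(1-t)g(u)+o(t)+\tfrac t2\,g(u).
\]
Hence $g(u)=0$, that is, $f(u)=k$.

\section{A linear counterexample}\label{example}

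We prove Proposition \ref{sharp}. Let $\kappa\in(1,2)$ be the solution of
$S-\alpha=\kappa^2\mu/(\kappa-1)$, and set $d=\alpha+\kappa\mu$. The failure
of Condition \ref{cond} means that $\delta\le d$. Since
$S-d=\kappa\mu/(\kappa-1)$, we have
\begin{equation}\label{d}
S-d>d-\alpha>\mu,\qquad (d-\alpha)(S-d)=\mu(S-\alpha).
\end{equation}

\paragraph{The spaces and the map.}
A \emph{word} is a finite, non-empty, strictly increasing sequence $w$ of
positive integers, and $\ell(w)$ denotes its last term. Take a basis vector
$\mathbf g_w$ for each word $w$, and a basis vector $\mathbf f_{w,n}$ for each
word $w$ and each integer $n>\ell(w)$. Both are said to have frequency
$\ell(w)$. Let $X_s$ and $Y_s$ be the weighted $\ell^1$ spaces with norms
\[
\Big\|\sum x_{w,n}\mathbf f_{w,n}\Big\|_s=\sum\ell(w)^s|x_{w,n}|,\qquad
\Big\|\sum y_w\mathbf g_w\Big\|'_s=\sum\ell(w)^s|y_w| .
\]
Let $\Pi_N$ and $\Pi'_N$ keep the coordinates of frequency at most $N$. These
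are regular scales, with $C_1=1$. Define a linear map $F$ by
\[
F\mathbf f_{w,n}=n^{-\mu}\mathbf g_w-a\big(n/\ell(w)\big)\,\mathbf g_{(w,n)},
\qquad a(t)=t^{-S}(1+\log t),
\]
where $(w,n)$ is the word $w$ followed by $n$. For $s\le A<S$, its norm from
$X_s$ to $Y_s$ is at most $1+\sup_{t\ge1}t^Aa(t)<\infty$, which gives (a) and
(b). For $\ell(w)\le N$, put $T_N\mathbf g_w=(N+1)^\mu\mathbf f_{w,N+1}$. This
defines a right-inverse of $\Pi'_NF:E_N\to E'_N$, whose norm is $(N+1)^\mu$
for every $s$. So (c) holds, and $F$ is roughly tame with loss of regularity
$\mu$.

\paragraph{The cost of a solution.}
Assume that the conclusion of Theorem \ref{main} holds for $F$. By linearity,
\[
V(m):=\inf\{\|x\|_\alpha\ :\ Fx=\mathbf g_{(m)}\}\le Cm^\delta\le Cm^d
\qquad\text{for all integers }m\ge1 .
\]
We claim that
\begin{equation}\label{bellman}
V(m)\ge\inf_{n>m}W(m,n),\qquad
W(m,n):=n^\mu\big(m^\alpha+a(n/m)V(n)\big).
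\end{equation}
Indeed, let $x\in X_\alpha$ solve $Fx=\mathbf g_{(m)}$, and write
$\xi_n=x_{(m),n}$. The coefficient of $\mathbf g_{(m)}$ in this equation gives
$\sum_{n>m}n^{-\mu}\xi_n=1$. For $n>m$, define $x^n$ by
$x^n_{w,p}=x_{(m,w),p}$ if $w$ begins with $n$, and $x^n_{w,p}=0$ otherwise.
The coefficients of the $\mathbf g_{(m,w)}$ give
$Fx^n=a(n/m)\,\xi_n\,\mathbf g_{(n)}$. Deleting the first term $m$ of a word
does not change its frequency, so
\[
\|x\|_\alpha\ge\sum_{n>m}\big(m^\alpha|\xi_n|+\|x^n\|_\alpha\big)
\ge\sum_{n>m}n^{-\mu}|\xi_n|\,W(m,n),
\]
and (\ref{bellman}) follows.

\paragraph{The contradiction.}
By (\ref{bellman}), $V(m)\ge m^\alpha$. Let $\gamma$ be the largest number in
$[\alpha,d]$ such that $V(m)\ge m^\gamma$ for all $m$. By (\ref{d}), the
number $\theta=\mu/(S-\gamma)$ lies in $(0,1)$. The inequality
$p+q\ge p^{1-\theta}q^\theta$ gives
\begin{equation}\label{mean}
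W(m,n)\ge m^{\gamma'}\big(1+\log(n/m)\big)^\theta,\qquad
\gamma':=\alpha+\frac{\mu(S-\alpha)}{S-\gamma},
\end{equation}
the powers of $n$ having cancelled. In particular $V(m)\ge m^{\gamma'}$ for
all $m$. By (\ref{d}), the function $t\mapsto(t-\alpha)(S-t)$ is strictly
increasing on $[\alpha,d]$ and equals $\mu(S-\alpha)$ at $d$. So $\gamma<d$
would imply $\gamma'>\gamma$, contrary to the choice of $\gamma$. Hence
$\gamma=\gamma'=d$.

For each $m$, (\ref{bellman}) provides an $n>m$ with $W(m,n)\le2Cm^d$. By
(\ref{mean}), the ratio $n/m$ is bounded by a constant $\Lambda$ independent
of $m$. But then
\[
2Cm^d\ge n^\mu a(n/m)V(n)\ge\Lambda^{-S}m^{\mu+d},
\]
which is impossible for large $m$. This proves Proposition \ref{sharp}.

\begin{thebibliography}{99}

\bibitem{BH} P. Baldi and E. Haus, A Nash--Moser--H\"ormander implicit
function theorem with applications to control and Cauchy problems for PDEs,
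\emph{J. Funct. Anal.} 273 (2017), 3875--3900.

\bibitem{BBP} M. Berti, P. Bolle and M. Procesi, An abstract Nash--Moser
theorem with parameters and applications to PDEs, \emph{Ann. Inst. H.
Poincar\'e Anal. Non Lin\'eaire} 27 (2010), 377--399.

\bibitem{E1} I. Ekeland, On the variational principle, \emph{J. Math. Anal.
Appl.} 47 (1974), 324--353.

\bibitem{E2} I. Ekeland, An inverse function theorem in Fr\'echet spaces,
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 28 (2011), 91--105.

\bibitem{ES1} I. Ekeland and \'E. S\'er\'e, An implicit function theorem for
non-smooth maps between Fr\'echet spaces, arXiv:1502.01561 (2015).

\bibitem{ES2} I. Ekeland and \'E. S\'er\'e, A surjection theorem for maps with
singular perturbation and loss of derivatives, \emph{J. Eur. Math. Soc.} 23
(2021), 3323--3349.

\bibitem{ES3} I. Ekeland and \'E. S\'er\'e, A local surjection theorem with
continuous inverse in Banach spaces, \emph{Rend. Lincei Mat. Appl.} 35 (2024),
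1--15.

\bibitem{Hamilton} R. S. Hamilton, The inverse function theorem of Nash and
Moser, \emph{Bull. Amer. Math. Soc.} 7 (1982), 65--222.

\bibitem{Hormander} L. H\"ormander, The boundary problems of physical geodesy,
\emph{Arch. Rational Mech. Anal.} 62 (1976), 1--52.

\bibitem{IZ1} M. Ivanov and N. Zlateva, A simple case within
Nash--Moser--Ekeland theory, arXiv:1809.00630 (2018).

\bibitem{IZ2} M. Ivanov and N. Zlateva, Inverse function theorem in Fr\'echet
spaces, arXiv:2005.12605 (2020).

\bibitem{Moser} J. Moser, A new technique for the construction of solutions of
nonlinear differential equations, \emph{Proc. Nat. Acad. Sci. USA} 47 (1961),
1824--1831.

\bibitem{Nash} J. Nash, The imbedding problem for Riemannian manifolds,
\emph{Ann. of Math.} 63 (1956), 20--63.

\end{thebibliography}
\end{document}
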